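\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbR{\mathbb{R}}
\def\bbS{\mathbb{S}}
\def\bbD{\mathbb{D}}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\LL{\mathcal{L}}
\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\MMM{\mathfrak{M}}
\def\W{\mathsf{W}}
\def\V{\mathsf{V}}
\def\Sk{\mathrm{Sk}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ad{\operatorname{Ad}}
\def\Dec{\mathbf{Dec}}
\def\Fill{\mathbf{Fill}}
\def\ph{\partial_{\mathrm{ph}}}
\def\dd{\mathrm{d}}
\def\cc{\mathrm{c}}

\title{The non-Abelian CS/WZW bulk/boundary system in AQFT}
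\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We construct the Chern-Simons/Wess-Zumino-Witten system as a non-perturbative algebraic quantum field theory (AQFT), for every compact, simple and simply connected gauge group and every positive integer level. The construction rests on a general theorem: every chiral conformal net extends uniquely from the disc to a Haag dual theory on all compact oriented surfaces with boundary, and this extension is topological in the bulk. For completely rational nets, which include the WZW nets, we prove that the bulk observables are exactly the Wilson networks of the Reshetikhin-Turaev theory and that Haag duality holds for all subsurfaces. For the $U(1)$-current net we recover the linear system of Benini, Grant-Stuart and Schenkel.
\end{abstract}

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
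Chern-Simons (CS) theory with a compact gauge group $G$ and level $k$, placed on a $3$-manifold with boundary, is expected to be one quantum field theory that contains two very different ones: a topological theory of Wilson lines in the bulk and the chiral Wess-Zumino-Witten (WZW) model on the boundary \cite{Wit89,EMSS89}. Each of the two has a rigorous description. The bulk is described by the Reshetikhin-Turaev (RT) theory and its skein algebras \cite{Tur94,AS96,BBJ18}, and the boundary by a loop group conformal net \cite{Was98,Xu00,Ten24,Gui20}. The combined system was constructed in the Abelian case as a factorization algebra by Gwilliam, Rabinovich and Williams \cite{GRW20}, and for $G=\bbR$ as an algebraic quantum field theory (AQFT) by Benini, Grant-Stuart and Schenkel \cite{BGS23}. Both constructions quantize a linear field theory. Non-Abelian Chern-Simons theory has been treated by perturbative methods, see \cite{CFG26} for the bulk and \cite{GWB26} for the boundary current algebra.

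The goal of this paper is to construct the non-Abelian bulk/boundary system at finite level, as a net of von Neumann algebras, and to show that it is determined by its boundary. We use the geometric setting of \cite{BGS23}, in which an AQFT on a $3$-manifold $M$ with Lorentzian boundary is obtained from a net on a surface $B$ that plays the role of a Cauchy surface. Our main results are the following.
\begin{itemize}
\item[(1)] \textit{The boundary determines the bulk.} Every conformal net extends from the disc to a locally covariant and Haag dual theory on all compact oriented surfaces with boundary, and the extension is unique up to a unique isomorphism (Theorem \ref{theo:main}). Topological invariance of the bulk is a consequence, not an assumption. We obtain an AQFT on $M$ which satisfies Einstein causality and the time-slice axiom, and which restricts near the boundary to the given net (Corollary \ref{cor:AQFT}).

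\item[(2)] \textit{The bulk of the WZW net is Chern-Simons theory.} If the net is completely rational, with modular category $\C$ of representations, then ribbon graphs colored by $\C$ define observables which obey the skein relations (Theorem \ref{theo:wilson}). They exhaust the observables of every connected subsurface in the interior, and Haag duality holds for all subsurfaces. The Hilbert space is the one predicted in \cite{EMSS89}, with the RT representations of the mapping class group on its multiplicity spaces (Theorem \ref{theo:rational}).

\item[(3)] \textit{The linear system is a special case.} For the $U(1)$-current net, our theory is a Weyl quantization of the degree $0$ observables of \cite{BGS23} (Proposition \ref{prop:linear}).
\end{itemize}

The construction starts from a simple observation. Let $P$ be a region that remains of the disc after finitely many half-discs are cut off along the boundary. Haag duality forces the algebra of $P$ to be the commutant of the algebras of the removed intervals. Using the split property, we factorize this algebra into a type I factor and one factor for each cut, and the two factors on either side of a cut combine into a type I factor. Hence these algebras can be glued by ordinary tensor products of Hilbert spaces. The result does not depend on how a surface was cut, because the poset of all such decompositions is contractible.

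Several earlier works are close to ours. Bartels, Douglas and Henriques \cite{BDH17} assign Hilbert spaces to surfaces, for conformal nets of finite index, and characterize them by a gluing law in terms of Connes fusion. Their spaces carry actions of the boundary algebras and of mapping class groups, and the multiplicity formula in our Proposition \ref{prop:multiplicities} is the counterpart of their computation of these spaces. What we add is the net of observables on the surface, its characterization by duality, and its identification with Wilson networks. The algebra of a strip is the dual two-interval algebra of Kawahigashi, Longo and M\"uger \cite{KLM01}, whose structure theorem we use. Hataishi \cite{Hata23} builds extensions of a factor from the factorization homology of a braided category, which is related to our Section \ref{sec:wilson}. The view of a conformal net as the boundary of a Haag-Kastler net on the disc is explained, as physical motivation, in the introduction of \cite{HT25}. We also borrow the tensor factorizations of split inclusions from \cite{DL84}, the idea of a universal algebra from \cite{FRS92}, and the surgery argument for arc complexes from \cite{Hat91}.

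Let us also say what is not done here. We do not quantize the non-Abelian action, but identify the theory through the properties in (1) and (2). We do not treat closed surfaces, and we do not construct a differential graded enhancement of the kind studied in \cite{BGS23}. For nets that are not completely rational, Haag duality is proven only for regions that are bounded by arcs.

The paper is organized as follows. Section \ref{sec:setup} introduces bulk/boundary systems and states the existence and uniqueness theorem, which is proven in Section \ref{sec:construction}. In Section \ref{sec:AQFT} we pass to arbitrary open sets and to the $3$-manifold $M$, and we compare with the linear model. Section \ref{sec:wilson} constructs the Wilson networks and Section \ref{sec:analysis} determines the bulk algebras and the Hilbert spaces. The contractibility result is proven in Appendix \ref{app:details}.

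\paragraph{Notation and conventions:} Manifolds are smooth and oriented, and diffeomorphisms and embeddings preserve orientations. We write $\bbD$ for the closed unit disc, $\bbS^1$ for its boundary, and $I'$ for the interval complementary to $I\subset\bbS^1$. Homomorphisms and representations of von Neumann algebras are normal and unital. The symbol $\otimes$ denotes their spatial tensor product, $\vee$ the generated von Neumann algebra, and $\LL(H)$ the bounded operators on $H$. We often use that a type I subfactor $F$ of a von Neumann algebra $N$ splits off, i.e.\ $N=F\otimes(F'\cap N)$.

\section{\label{sec:setup}Conformal nets as boundary conditions}
\paragraph{Conformal nets:} A \textit{conformal net} $\A$ assigns to each interval $I\subset\bbS^1$ a von Neumann algebra $\A(I)$ on a separable Hilbert space $H_0$. It is isotonous, local, and covariant under a strongly continuous projective unitary representation $U$ of $\mathrm{Diff}_+(\bbS^1)$, where $U(\varphi)$ commutes with $\A(I)$ if $\varphi|_I=\mathrm{id}$. The generator of rotations is positive, and there is a M\"obius invariant vector which is cyclic and unique up to a scalar. An interval and its closure have the same algebra. We need the following consequences of these axioms.
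\begin{itemize}
\item[(N1)] Each $\A(I)$ is a factor and $\A(I)'=\A(I')$. It is generated by the algebras of the closed intervals in the interior of $I$ \cite{GL96}. In particular, $U(\varphi)\in\A(I)$ if $\varphi|_{I'}=\mathrm{id}$.
\item[(N2)] If the closure of $J$ lies in the interior of $L$, there is a type I factor $E$ such that $\A(J)\subseteq E\subseteq\A(L)$ \cite{MTW18}.
\end{itemize}
The main example is the WZW net $\A_{G,k}$, which is generated by the local loop groups in the level $k$ vacuum representation.

\paragraph{Domains:} A \textit{domain} is a compact $2$-manifold $X$ with corners, together with a finite set of disjoint closed boundary intervals, its \textit{sides}, whose endpoints are precisely the corners. The closure $\ph X$ of the rest of the boundary is the \textit{physical boundary}. We require that it meets every component of $X$. A domain without sides is called a \textit{surface}, so every component of a surface has non-empty boundary.

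A \textit{polygon} is a domain which is homeomorphic to a disc. It is a \textit{half-disc} if it has one side and a \textit{strip} if it has two. Attaching a half-disc, called a \textit{cap}, to each side of a domain $X$ gives a surface $X^+$.

An \textit{arc} in $X$ is a neatly embedded compact interval which is disjoint from the sides. Cutting $X$ along a finite set of disjoint arcs gives a domain, whose components we call \textit{pieces}. Each arc $a$ gives rise to two sides $a^\pm$.

\begin{defi}
The category $\mathbf{Dom}$ has the domains as its objects. A morphism $f:X\to Y$ is an embedding with $f^{-1}(\ph Y)=\ph X$ which maps every side of $X$ onto a side of $Y$ or onto an arc in $Y$. Its image is called a \textit{subdomain}. For a subdomain $X$ of a surface, $X^\cc$ denotes the closure of its complement, which is again a subdomain.
\end{defi}
Inclusions between domains will always be inclusions of subdomains.

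\paragraph{Bulk/boundary systems:} We can now say what it means to extend $\A$ into the bulk.
\begin{defi}\label{def:system}
A \textit{bulk/boundary system} with boundary $\A$ is a functor $\BBB$ from $\mathbf{Dom}$ to the category of von Neumann algebras and injective homomorphisms, together with an identification $\BBB(\bbD)=\LL(H_0)$, such that:
\begin{itemize}
\item[(S1)] A half-disc in $\bbD$ with physical boundary $I$ has the algebra $\A(I)$, and a diffeomorphism $\Phi$ of $\bbD$ acts by $\Ad U(\Phi|_{\bbS^1})$.
\item[(S2)] The algebra of a domain is generated by the algebras of its components.
\item[(S3)] For every subdomain $X$ of a surface $\Sigma$, Haag duality $\BBB(X)'\cap\BBB(\Sigma)=\BBB(X^\cc)$ holds.
\end{itemize}
An isomorphism of systems is a natural isomorphism which is the identity on $\LL(H_0)$.
\end{defi}

\begin{theo}\label{theo:main}
Every conformal net is the boundary of a bulk/boundary system $\BBB$, which is unique up to a unique isomorphism. Each $\BBB(X)$ is a factor and is generated by the algebras of the polygons in $X$. For a surface $\Sigma$, it is a type I factor $\BBB(\Sigma)=\LL(H_\Sigma)$.
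\end{theo}

\section{\label{sec:construction}Construction of the bulk/boundary system}
\subsection{\label{subsec:polygons}Polygons}
Embed a polygon $P$ into $\bbD$. Its complement consists of disjoint caps, one for each side $s$. Denote their physical boundaries by $J_s\subset\bbS^1$ and set
\begin{equation}\label{eqn:polygon}
\BBB(P)\,:=\,\Big(\bigvee_s\A(J_s)\Big)'\,\subseteq\,\LL(H_0)\quad.
\end{equation}
Two embeddings of $P$ are related on $\ph P$ by some $\varphi\in\mathrm{Diff}_+(\bbS^1)$, and $\Ad U(\varphi)$ identifies the two algebras. A different choice of $\varphi$ differs by diffeomorphisms supported in the $J_s$, which act trivially on $\BBB(P)$ by (N1). Hence $\BBB(P)$ is canonically defined.

For $P\subseteq Q$, an embedding of $Q$ exhibits an inclusion $\BBB(P)\subseteq\BBB(Q)$. This makes $\BBB$ a functor on polygons, whose value on a morphism depends only on its restriction to the physical boundary. Two polygons in $Q$ with disjoint interiors have commuting algebras, because one of them lies in a cap of the other.

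A \textit{collar} of a side $s$ of a domain is a strip $C_s$ in this domain which has $s$ as one of its sides, the other side being an arc. Embed $C_s$ into $\bbD$, and let $L_s\supset J_s$ be the physical boundary of the union of $C_s$ with the cap at $s$. Choose a type I factor $\A(J_s)\subseteq E_s\subseteq\A(L_s)$. We call
\begin{equation}
N_s\,:=\,\A(J_s)'\cap E_s\,\subseteq\,\BBB(C_s)
\end{equation}
a \textit{collar factor}. Note that $E_s=\A(J_s)\vee N_s$, since $\A(J_s)$ is a factor. By covariance, a collar factor has this form for every embedding of $C_s$. The collars of different sides of a domain will always be chosen to be disjoint.

\begin{lem}\label{lem:split}
Let $P$ be a polygon with chosen collars and collar factors.
\begin{itemize}
\item[(a)] One has $\BBB(P)=F_P\otimes\bigotimes_sN_s$, where $F_P$ is a type I factor which contains the algebra of every polygon in $P$ that is disjoint from the collars.
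\item[(b)] Let $a$ be an arc which avoids the collars and cuts $P$ into $P^\pm$. Choose collars and collar factors for the sides $a^\pm$, and let $R_a:=C_{a^-}\cup C_{a^+}$. Then $F_a:=N_{a^-}\vee N_{a^+}\subseteq\BBB(R_a)$ is a type I factor in which $N_{a^-}$ and $N_{a^+}$ are each other's commutants, and
\begin{equation}
F_P\,=\,F_{P^-}\otimes F_a\otimes F_{P^+}\quad.
\end{equation}
In particular, if $P$ is cut along finitely many disjoint arcs, the algebras of the pieces generate $\BBB(P)$.
\item[(c)] The algebras of the polygons in $P$ which are disjoint from its sides generate $\BBB(P)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Embed $P$ into $\bbD$. The intervals $L_s$ are disjoint, so the type I factors $E_s$ commute. Hence $\LL(H_0)=F_P\otimes\bigotimes_sE_s$, where $F_P$ is their commutant. Taking the commutant of $\bigvee_s\A(J_s)$ gives the formula. The algebra of a polygon which avoids the collars commutes with all $\A(L_s)$, so it lies in $F_P$.

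(b) The arc divides $\bbS^1$ into two intervals $I^\pm\supseteq\ph P^\pm$, and $J_{a^\pm}=I^\mp$. Therefore $G^\pm:=(E_{a^\pm})'$ is a type I subfactor of $\A(I^\pm)$, and $\A(I^\pm)=G^\pm\otimes N_{a^\pm}$. Write $H_0=H^-\otimes H_a\otimes H^+$ with $G^\pm=\LL(H^\pm)$. Since $\A(I^-)'=\A(I^+)$, the factors $N_{a^\pm}$ are each other's commutants on $H_a$, so they generate $\LL(H_a)$. By the proof of (a), $G^\pm$ is the tensor product of $F_{P^\pm}$ with the $E_s$ for those sides $s$ of $P$ which lie in $P^\pm$. The formula for $F_P$ follows. The last claim follows from this formula and (a) by cutting along one arc at a time.

(c) Pushing the sides inward gives polygons $P^\epsilon$ with cap intervals $J_s^\epsilon$ that decrease to $J_s$. Choose $E_s\supseteq\A(J_s^\epsilon)$ for all small $\epsilon$. Then $\BBB(P^\epsilon)=F_P\otimes\bigotimes_s(\A(J_s^\epsilon)'\cap E_s)$. These algebras increase to $\BBB(P)$, because $\bigcap_\epsilon\A(J_s^\epsilon)=\A(J_s)$ by (N1).
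\end{proof}

\subsection{\label{subsec:gluing}Gluing}
A \textit{decomposition} of a domain $X$ is a finite set $\gamma$ of disjoint arcs such that all pieces are polygons and the two sides of each arc belong to different pieces. The pieces are then subdomains of $X$. We work with actual arcs, not with isotopy classes. The decompositions form a poset $\Dec(X)$ under inclusion, which is contractible by Proposition \ref{prop:contractible}.

Let $\gamma$ be a decomposition of a surface $\Sigma$. A \textit{$\gamma$-representation} is a family of mutually commuting representations of the algebras $\BBB(p)$ of the pieces $p$ on one Hilbert space. We call it \textit{regular} if, for every $a\in\gamma$, there are collars such that the representations of $\BBB(C_{a^\pm})$ extend to a representation of $\BBB(R_a)$. This condition is preserved when the collars are made smaller.

\begin{lem}\label{lem:regular}
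There is an irreducible regular $\gamma$-representation $H_\gamma$, and every regular $\gamma$-representation is a multiple of it.
\end{lem}
\begin{proof}
Choose collars and collar factors for all sides of all pieces, and define $H_\gamma$ by
\begin{equation}\label{eqn:network}
\LL(H_\gamma)\,=\,\bigotimes_pF_p\otimes\bigotimes_{a\in\gamma}F_a\quad.
\end{equation}
Different sides of a piece $p$ belong to different arcs, so $\BBB(p)=F_p\otimes\bigotimes_sN_s$ acts on $H_\gamma$. These actions commute and generate $\LL(H_\gamma)$. Given $a\in\gamma$, glue the two adjacent pieces $p^\pm$ along $a$ only. This gives an abstract polygon $P$, and Lemma \ref{lem:split} shows that $\BBB(R_a)\subseteq F_P=F_{p^-}\otimes F_a\otimes F_{p^+}$. Hence $H_\gamma$ is regular.

Now take any regular $\gamma$-representation, and collars which are small enough for it. The factors $F_p$ and $F_a$ then act on it. They commute with each other, because $F_a$ is generated by $N_{a^\pm}$. Commuting representations of finitely many type I factors form a multiple of their tensor product. Since $\BBB(p)$ is generated by $F_p$ and the $N_s$, our $\gamma$-representation is a multiple of the model \eqref{eqn:network} for these collars. Any two regular $\gamma$-representations admit common collars, so all irreducible ones are equivalent.
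\end{proof}

A \textit{representation of $\Sigma$} is a family of representations $\pi_P$ of $\BBB(P)$ on one Hilbert space, for all polygons $P\subseteq\Sigma$. We require that $\pi_Q$ restricts to $\pi_P$ if $P\subseteq Q$, and that $\pi_P$ and $\pi_Q$ commute if $Q\subseteq P^\cc$. The next result is an analogue of the Stone-von Neumann theorem.

\begin{propo}\label{prop:SvN}
Every surface $\Sigma$ has a representation $H_\Sigma$ which restricts to $H_\gamma$ for each decomposition $\gamma$. Every representation of $\Sigma$ is a multiple of $H_\Sigma$.
\end{propo}
\begin{proof}
Let $\gamma\subseteq\gamma'$. Restricting $H_\gamma$ to the pieces of $\gamma'$ gives a $\gamma'$-representation, which is irreducible by Lemma \ref{lem:split} (b). It is regular at the arcs of $\gamma$ by assumption, and at the new arcs because they lie inside pieces of $\gamma$. Hence there is a unique isomorphism $\LL(H_\gamma)\to\LL(H_{\gamma'})$ which is compatible with the pieces of $\gamma'$. By uniqueness, these isomorphisms define a functor on $\Dec(\Sigma)$. This poset is simply connected, so all $\LL(H_\gamma)$ are canonically identified with a single type I factor $\LL(H_\Sigma)$.

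The decompositions which have a given polygon $P$ as a piece form the connected poset $\Dec(P^\cc)$. They therefore all define the same homomorphism $\pi_P:\BBB(P)\to\LL(H_\Sigma)$. If $P\subseteq Q$, then a decomposition with piece $Q$ has a refinement with piece $P$. If $Q\subseteq P^\cc$, then $P$ and $Q$ are pieces of one decomposition. So the $\pi_P$ form a representation.

Any representation of $\Sigma$ on a Hilbert space $H$ restricts to a regular $\gamma$-representation. This gives a unique homomorphism $\LL(H_\Sigma)\to\LL(H)$ which is compatible with the pieces of $\gamma$. It does not change under refinement, so it does not depend on $\gamma$. Hence it is compatible with all polygons.
\end{proof}

\subsection{\label{subsec:proof}Proof of Theorem \ref{theo:main}}
\paragraph{Existence:} For a subdomain $X\subseteq\Sigma$, let $\MMM_\Sigma(X)\subseteq\LL(H_\Sigma)$ be generated by the polygons in $X$. Choose decompositions of $X$ and $X^\cc$. Together with the sides of $X$, they form a decomposition of $\Sigma$. In the factorization \eqref{eqn:network}, the pieces in $X$ generate
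\begin{equation}\label{eqn:domain}
F_X\otimes\bigotimes_{s\text{ side of }X}N_s\quad,\qquad\text{where}\quad F_X\,:=\,\bigotimes_pF_p\otimes\bigotimes_aF_a\quad,
\end{equation}
and $p$ and $a$ run over the pieces and arcs of the decomposition of $X$. By Lemma \ref{lem:split} (b), the commutant of \eqref{eqn:domain} is the corresponding algebra for $X^\cc$. Since $\MMM_\Sigma(X)$ and $\MMM_\Sigma(X^\cc)$ commute, it follows that $\MMM_\Sigma(X)$ equals the factor \eqref{eqn:domain}, and that $\MMM_\Sigma(X)'=\MMM_\Sigma(X^\cc)$.

The expression \eqref{eqn:domain} does not involve $\Sigma$. For a second embedding $X\subseteq\widetilde\Sigma$, we thus obtain a unique isomorphism $\MMM_\Sigma(X)\cong\MMM_{\widetilde\Sigma}(X)$ which is compatible with the pieces of the chosen decomposition of $X$. It does not change under refinement and $\Dec(X)$ is connected, so it is compatible with all polygons in $X$. Hence $\BBB(X):=\MMM_{X^+}(X)$ defines a functor which extends \eqref{eqn:polygon}. It satisfies (S1), (S2) and (S3) by construction.

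\paragraph{Uniqueness:} Let $\widetilde\BBB$ be any system with boundary $\A$. By (S1)--(S3), an embedding of a polygon $P$ into $\bbD$ identifies $\widetilde\BBB(P)$ with \eqref{eqn:polygon}. Any two such embeddings differ by a diffeomorphism of $\bbD$. So (S1) shows that this identification is canonical and natural in $P$.

For a surface $\Sigma$, the maps $\widetilde\BBB(P)\to\widetilde\BBB(\Sigma)$ form a representation of $\Sigma$, by (S3). Proposition \ref{prop:SvN} gives $\widetilde\BBB(\Sigma)=\BBB(\Sigma)\otimes Z$ for some von Neumann algebra $Z$. Let $X$ be a disjoint union of thin strips around the arcs of a decomposition. Then $X$ and $X^\cc$ are disjoint unions of polygons, so $\widetilde\BBB(X)$ and $\widetilde\BBB(X^\cc)$ lie in $\BBB(\Sigma)$ by (S2). Now (S3) gives $Z\subseteq\widetilde\BBB(X)'\cap\widetilde\BBB(\Sigma)=\widetilde\BBB(X^\cc)\subseteq\BBB(\Sigma)$, and hence $Z=\mathbb{C}$.

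For an arbitrary domain $X$, both $\widetilde\BBB(X)$ and $\BBB(X)$ are the commutant of the caps in $\BBB(X^+)$. The resulting isomorphisms are compatible with the polygons, which generate, so they are natural. Finally, any isomorphism of systems is determined on polygons by its value on $\bbD$, and hence is determined everywhere.\qed

\begin{rem}\label{rem:network}
The proof shows that \eqref{eqn:network} remains true if $\Sigma$ is cut into arbitrary subdomains $X$, with the $F_X$ in place of the $F_p$, provided that each arc separates two different ones. In particular, $\BBB(X^+)=F_X\otimes\bigotimes_sE_s$.
\end{rem}

\section{\label{sec:AQFT}The AQFT for the bulk/boundary system}
In this section $\Sigma$ is a connected surface, and we regard the algebras of its subdomains as subalgebras of $\LL(H_\Sigma)$.

\paragraph{Topological invariance:} Definition \ref{def:system} makes no assumption about isotopies in a general surface. Invariance under them is automatic.
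\begin{propo}\label{prop:topological}
A diffeomorphism $\Phi$ of $\Sigma$ which is isotopic to the identity is implemented by a unitary in the algebra generated by the half-discs. If the isotopy fixes $\partial\Sigma$ pointwise, then $\Phi$ acts trivially on $\BBB(\Sigma)$.
\end{propo}
\begin{proof}
The half-discs with their sides removed form an open cover of $\Sigma$. By fragmenting the isotopy with a partition of unity, we may assume that $\Phi$ is supported in one half-disc $P$. This reduction preserves the property of fixing the boundary. Let $\varphi$ be the restriction of $\Phi$ to $I=\ph P$. Then $\Phi$ and $\Ad U(\varphi)$, with $U(\varphi)\in\A(I)=\BBB(P)$, agree on $\BBB(P)$ and are both trivial on $\BBB(P^\cc)$. These two algebras generate $\BBB(\Sigma)$.
\end{proof}
In particular, all half-discs with the same physical boundary $I$ define the same action of $\A(I)$ on $H_\Sigma$. So each boundary circle $S$ carries a representation of $\A$. We write $\A(S)$ for the algebra which it generates.

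\paragraph{Algebras of open sets:} Call a subset of $\Sigma$ \textit{anchored} if each of its components meets $\partial\Sigma$. For an anchored open set $O$, let $\MMM(O)$ be generated by the polygons in $O$. For an arbitrary open set $V\subseteq\Sigma$, we define
\begin{equation}\label{eqn:opens}
\BBB_\Sigma(V)\,:=\,\bigvee_{K\subseteq V}\ \bigcap_{O\supseteq K}\MMM(O)\quad,
\end{equation}
where $K$ runs over compact connected sets and $O$ over connected anchored open sets. In words, an observable is localized in $K$ if it can be measured in every region that connects $K$ to the boundary.

\begin{propo}\label{prop:net}
The net $\BBB_\Sigma$ is isotonous and covariant under the diffeomorphisms of $\Sigma$. Furthermore:
\begin{itemize}
\item[(a)] The algebras of disjoint open sets commute.
\item[(b)] If $V$ is anchored, then $\BBB_\Sigma(V)=\MMM(V)$. For a subdomain $X$, the open set obtained by deleting its sides has the algebra $\BBB(X)$.
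\item[(c)] Let $I\subseteq\partial\Sigma$ be an open interval or a boundary circle. In a tubular neighborhood of the boundary, one has $\BBB_\Sigma(I\times[0,1))=\A(I)$.
\item[(d)] If $\Phi$ is isotopic to the identity relative to $\partial\Sigma$, then $\BBB_\Sigma(\Phi(V))=\BBB_\Sigma(V)$.
\end{itemize}
\end{propo}
\begin{proof}
Isotony and covariance are clear, and (d) follows from Proposition \ref{prop:topological}. The first claim in (b) holds because polygons are compact and connected. The second follows from Lemma \ref{lem:split} (c). For (c), note that every polygon in $I\times[0,1)$ lies in a half-disc in this set.

For (a), let $K_1$ and $K_2$ be disjoint compact connected sets. Follow a path from $\partial\Sigma$ until it first meets one of them, say $K_1$. Then $K_1$ has a connected anchored open neighborhood $O_1$ which is disjoint from $K_2$. For every polygon $P\subseteq O_1$, the component $O_2$ of $\Sigma\setminus P$ which contains $K_2$ is anchored, and $\MMM(O_2)$ commutes with $\BBB(P)$. Hence $\bigcap_{O\supseteq K_2}\MMM(O)$ commutes with $\MMM(O_1)$.
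\end{proof}

\paragraph{The AQFT:} We recall the setting of \cite[Sections 3 and 4]{BGS23}. Let $M$ be a $3$-manifold with a time-oriented Lorentzian boundary. Let $\widehat\Theta_\pm$ be a proper $\bbR$-action on $M$ whose orbits in $\partial M$ are the null curves of one chirality, and let $\widehat\pi_\pm:M\to B$ be the quotient map. The regions of $M$ are the non-empty open sets which intersect each orbit in a connected set. Two regions are orthogonal if their images in $B$ are disjoint, and an inclusion of regions is Cauchy if their images agree.

We orient $B$ so that future-directed timelike curves in $\partial M$ project to positively oriented curves. We assume that $B$ is connected and is obtained from a domain $X$ by deleting its sides, and we set $\Sigma:=X^+$. This covers all compact $B$, as well as the half-space $M=\bbR^2\times\bbR^{\geq0}$. Proposition \ref{prop:net} immediately gives the following result.

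\begin{cor}\label{cor:AQFT}
For every conformal net $\A$, the assignment $\AAA_\pm(\mathcal{U}):=\BBB_\Sigma(\widehat\pi_\pm(\mathcal{U}))$ is an AQFT on the regions $\mathcal{U}$ of $M$. It satisfies Einstein causality and the strict time-slice axiom, and its restriction to a tubular neighborhood of the boundary is the chiral net $\A$.
\end{cor}
For $\A=\A_{G,k}$, we call $\AAA_\pm$ the \textit{CS/WZW system} with gauge group $G$ and level $k$. This name is justified by Theorem \ref{theo:rational} and by the following comparison.

\paragraph{The linear model:} The degree $0$ cohomology of the complex of linear observables in \cite[Section 5]{BGS23} is
\begin{equation}
\mathcal{E}(V)\,=\,\frac{\{\alpha\in\Omega^1_\cc(V):\dd\alpha=0\}}{\{\dd h:h\in\Omega^0_\cc(V),\ h|_{\partial V}=0\}}\quad,\qquad\sigma(\alpha,\beta)\,=\,\int_V\alpha\wedge\beta\quad.
\end{equation}
Let $\A$ be the $U(1)$-current net. It is generated by Weyl operators $w(f)$, for $f\in C^\infty(\bbS^1)/\bbR$, whose commutator phase is $\exp(\mathrm{i}\kappa\int f\,\dd g)$. The sign $\kappa=\pm1$ depends on orientation conventions.

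\begin{propo}\label{prop:linear}
The space $H_\Sigma$ carries a regular Weyl system $w$ over $(\mathcal{E}(\Sigma),\kappa\sigma)$. The operators $w(\alpha)$ with $\alpha$ compactly supported in $V$ lie in $\BBB_\Sigma(V)$, and they generate this algebra if $V$ is anchored.
\end{propo}
\begin{proof}
Let $\alpha$ be a closed $1$-form on $\Sigma$. On a polygon $P$, write $\alpha=\dd f$, embed $P$ into $\bbD$ and extend $f$. The automorphism $\tau_\alpha:=\Ad w(f)$ of $\BBB(P)$ depends only on the restriction of $f$ to $\ph P$, modulo constants. By Proposition \ref{prop:SvN}, these automorphisms extend to an automorphism $\tau_\alpha$ of $\LL(H_\Sigma)$. It is additive in $\alpha$ and depends only on the class in $\mathcal{E}(\Sigma)$.

Call $\alpha$ \textit{elementary} if it is supported in a polygon $P$, away from the sides. We then extend $f$ by constants on the caps, so that $w_P(\alpha):=w(f)\in\BBB(P)$. This unitary implements $\tau_\alpha$, as one checks on $\BBB(P)$ and on $\BBB(P^\cc)$. Stokes' theorem gives $\tau_\beta(w_P(\alpha))=e^{\mathrm{i}\kappa\sigma(\beta,\alpha)}w_P(\alpha)$ for every closed $\beta$.

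If $V$ is anchored, every closed form with compact support in $V$ is a sum of elementary forms in $V$. Indeed, $H^1_\cc(V)\cong H_1(V,\partial V)$ is spanned by the Poincar\'e duals of arcs, and exact forms can be decomposed by a partition of unity. Choose a basis of $\mathcal{E}(\Sigma)$ consisting of elementary classes. Ordered products of the corresponding operators, with the usual phases, define a regular Weyl system in which $w(\alpha)$ implements $\tau_\alpha$. Implementers are unique up to a phase. So $w(\alpha)\in\MMM(O)$ for every anchored $O$ containing the support of $\alpha$, and \eqref{eqn:opens} gives $w(\alpha)\in\BBB_\Sigma(V)$.

It remains to show that the $w_P(\alpha)$ generate $\BBB(P)$. By Araki's duality theorem \cite{Ara63}, the commutant \eqref{eqn:polygon} is generated by the $w(f)$ with $f\in H^{1/2}(\bbS^1)$ constant on each $J_s$. Such functions are $H^{1/2}$-limits of smooth functions which are constant near each $J_s$.
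\end{proof}

\section{\label{sec:wilson}Wilson networks}
From now on $\A$ is \textit{completely rational}. This means that the algebra of an interval is unchanged when a point is removed (strong additivity), and that $\A(I_1)\vee\A(I_2)$ has finite index in $\BBB(R)$ for a strip $R$ with physical boundary $I_1\sqcup I_2$. For all compact, simple and simply connected $G$ and all $k\geq1$, the net $\A_{G,k}$ is completely rational, and its representation category is the modular category of integrable level $k$ modules \cite{Was98,Xu00,Ten24,Gui20}.

Let $\C$ be the category of finite index DHR endomorphisms of $\A$ which are localized in bounded intervals of $\bbR=\bbS^1\setminus\{\infty\}$. We normalize the braiding by $\varepsilon(\rho,\sigma)=1$ if $\rho$ is localized to the left of $\sigma$. We use the following results of \cite{KLM01}.
\begin{itemize}
\item[(K1)] The category $\C$ is modular. Every separable representation of $\A$ is a direct sum of the irreducible sectors $H_\lambda$, where $\lambda$ runs over the finite set $\Lambda$ of classes of simple objects of $\C$. We denote the vacuum by $0\in\Lambda$ and the modular matrix by $\mathsf{S}$.
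\item[(K2)] Let $R\subset\bbD$ be a strip. Localize $\lambda$ in $I_1$ and $\bar\lambda$ in $I_2$, and choose isometries $\psi_\lambda\in\Hom(\mathrm{id},\lambda\bar\lambda)$. Then $\BBB(R)=\sum_{\lambda\in\Lambda}(\A(I_1)\vee\A(I_2))\,\psi_\lambda$.
\end{itemize}

\paragraph{Colors on the boundary:} Let $\varphi$ be a compactly supported diffeomorphism of $\bbR$. The unitary
\begin{equation}\label{eqn:cocycle}
u_\rho(\varphi)\,:=\,U(\varphi)\,\rho\big(U(\varphi)^*\big)
\end{equation}
intertwines $\rho$ with $\Ad U(\varphi)\circ\rho\circ\Ad U(\varphi)^*$. Directly from the formula, it is natural and monoidal in $\rho$ and is a cocycle in $\varphi$. It equals $1$ if $\varphi$ is the identity on an interval in which $\rho$ is localized.

Therefore, an endomorphism localized in an abstract compact interval $I$ defines an object of $\C$: we embed $I$ into $\bbR$, and we identify the results for different embeddings by \eqref{eqn:cocycle}. This is compatible with tensor products and with intertwiners, which are elements of $\A(I)$.

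\paragraph{Skein modules:} Let $X$ be a domain whose physical boundary contains no circle. A \textit{color} $\rho$ for $X$ consists of a finite index endomorphism $\rho_I$ localized in the interior of each component $I$ of $\ph X$. The skein module $\Sk(X;\rho)$ is spanned by the $\C$-colored ribbon graphs in $X\times[0,1]$ which have one end, colored by $\rho_I$, on each $I\times\{\frac12\}$. The relations are isotopy and the linear relations which hold under RT evaluation in a ball \cite{Tur94}.

A family $t=(t_I)$ of intertwiners acts on the ends, $\Gamma\mapsto t\Gamma$. It also defines an element $t=\prod_It_I\in\BBB(X)$. A morphism of domains maps graphs to graphs, where ends on the same interval are combined by the tensor product. Placing $\Gamma$ above $\Gamma'$, with the ends of $\Gamma$ to the left of those of $\Gamma'$, defines a product
\begin{equation}
\ast\,:\,\Sk(X;\rho)\otimes\Sk(X;\rho')\,\longrightarrow\,\Sk(X;\rho\rho')\quad.
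\end{equation}
We orient $X\times[0,1]$ so that, when the ends on one interval are reordered in such a product, the crossings are the braidings that were normalized to $1$ above. This fixes the sign of the level. For the trivial color we obtain the skein algebra $\Sk(X)$ of closed graphs, which is defined in the same way for any $2$-manifold.

A \textit{spine} of $X$ is a finite family of disjoint strips $R_1,\dots,R_r\subset X$, disjoint from the sides of $X$, such that each component of their complement is a polygon containing exactly one side of $X$. Spines exist. Indeed, take a decomposition in which each piece contains at most one side of $X$. Delete the arcs dual to a spanning forest that is rooted at the pieces containing a side, and thicken the remaining arcs.

Given a spine, $X\times[0,1]$ is a handlebody with one ball for each component of $\ph X$ and one handle for each $R_j$. The standard basis theorem for skein modules of handlebodies says that $\Sk(X;\rho)$ is spanned by the elements
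\begin{equation}\label{eqn:spine}
t\,(\Gamma_1\ast\dots\ast\Gamma_r)\quad,\qquad\Gamma_j\text{ a graph in }R_j\quad.
\end{equation}
Apart from linearity and the relations in each strip, the only relations are those which move an intertwiner from $t$ to an end of some $\Gamma_j$.

\begin{theo}\label{theo:wilson}
There is a unique family of linear maps $\W:\Sk(X;\rho)\to\BBB(X)$ which is natural in $X$, is given on polygons by RT evaluation, and satisfies
\begin{equation}\label{eqn:wilson}
\W(t\Gamma)\,=\,t\,\W(\Gamma)\quad,\qquad\W(\Gamma\ast\Gamma')\,=\,\W(\Gamma)\,\W(\Gamma')\quad.
\end{equation}
\end{theo}
\begin{proof}
Uniqueness follows from \eqref{eqn:spine}. We prove existence in three steps.

\textit{Step 1: Polygons.} Embed a polygon $P$ into $\bbD$ with $\infty$ inside a cap, and let $I_1<\dots<I_n$ be its physical intervals. RT evaluation of a graph gives an intertwiner $T\in\Hom(\mathrm{id},\rho_1\cdots\rho_n)$. It commutes with the algebras of all caps, so $T\in\BBB(P)$. We claim that this element does not depend on the embedding.

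If $\infty$ stays in the same cap, the embedding changes by a compactly supported diffeomorphism $\varphi$ of $\bbR$. Then $U(\varphi)TU(\varphi)^*=u_{\rho_1\cdots\rho_n}(\varphi)T$, and this is our identification of the colors.

It remains to consider a diffeomorphism $\varphi$ which moves $I_n$ through $\infty$ to the left of $I_1$, and which is supported in an interval disjoint from $I_1,\dots,I_{n-1}$. We may assume that $\rho_n$ is irreducible. Then $U(\varphi)TU(\varphi)^*=u\,T$, where $u$ is given by \eqref{eqn:cocycle} with $\rho_n$ regarded as a representation on the circle. Choose a compactly supported diffeomorphism $\varphi'$ of $\bbR$ which agrees with $\varphi$ on $I_n$. In the universal cover of $\mathrm{Diff}_+(\bbS^1)$, the elements $\varphi$ and $\varphi'$ differ by a full rotation and by a diffeomorphism supported in $I_n'$. Every sector is covariant under this cover, with local diffeomorphisms acting through the local algebras \cite[Section 2.1]{Gui21}. By the conformal spin-statistics theorem \cite{GL96}, the full rotation acts by the twist $\theta$ of $\C$, so that $u=\theta_{\rho_n}u_{\rho_n}(\varphi')$. (The sign of the exponent of $\theta$ does not depend on the net. It is the one for which moving all ends once around the circle acts trivially on $T$.) After the identification $u_{\rho_n}(\varphi')$ of colors, the new intertwiner is thus
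\begin{equation}
(\theta_{\rho_n}\otimes1)\circ\varepsilon(\rho_1\cdots\rho_{n-1},\rho_n)\circ T\quad.
\end{equation}
In a ribbon category, this is the evaluation of the same graph with its last end rotated to the first position. The claim follows.

We denote the resulting map by $\W_P$. It is natural for $P\subseteq Q$, as one sees by embedding $Q$, and it satisfies the first relation in \eqref{eqn:wilson}. The product $TT'$ of two evaluations is their tensor product. This differs from the evaluation of $\Gamma\ast\Gamma'$ by braidings between $\rho'_i$ and $\rho_j$ with $i<j$, all of which equal $1$. So the second relation holds as well.

\textit{Step 2: Definition for a given spine.} Fix a spine of $X$, and let $\W_X$ send \eqref{eqn:spine} to $t\prod_j\W_{R_j}(\Gamma_j)$. The algebras of the strips commute, so this respects the relations. It satisfies the first relation in \eqref{eqn:wilson}.

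Let $\sigma$ be the color of $\Gamma=\Gamma_1\ast\dots\ast\Gamma_r$. Then $\W_X(\Gamma)\,x=\sigma(x)\,\W_X(\Gamma)$ for all $x$ in the algebras of the physical intervals of $X$. Indeed, this holds on the intervals that belong to the strips and on the intervals between them, and these generate by strong additivity. For a second graph $\Gamma'$ of the same form, we conclude that
\begin{equation}
\W_X(t\Gamma)\,\W_X(t'\Gamma')\,=\,t\,\sigma(t')\prod_j\W_{R_j}(\Gamma_j\ast\Gamma_j')\,=\,\W_X\big((t\Gamma)\ast(t'\Gamma')\big)\quad.
\end{equation}

\textit{Step 3: Compatibility with all polygons.} Call a polygon $P\subseteq X$ \textit{good} if $\W_X$ agrees with $\W_P$ on graphs in $P$. The strips $R_j$ are good, and a polygon in a good polygon is good. By \eqref{eqn:spine} and \eqref{eqn:wilson}, a polygon is good if it has a spine of good strips. In particular, a strip is good if and only if a thin strip around its core is good. In this case we call the core good.

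We show that every arc $b$ which is transverse to the cores $a_j$ of the $R_j$ is good, by induction on the number of intersection points. If there are none, then $b$ lies in a component $Q$ of the complement of very thin strips around the $a_j$. All sides of $Q$ but one lie inside the $R_j$. Strips parallel to these sides form a spine of $Q$, and they are good. Hence $Q$ and $b$ are good.

Otherwise, follow some $a_j$ from an endpoint to its first intersection with $b$. A thin neighborhood of the union of this segment with $b$ is a polygon with three sides. One side is parallel to $b$, and the other two have fewer intersections with the cores. Strips parallel to the latter two form a spine, which is good by induction. Hence $b$ is good.

Every strip has a transverse core, so all strips are good, and then all polygons are good. Consequently, $\W_X$ does not depend on the spine. Naturality for a morphism $X\to Y$ follows by applying this result in $Y$ to the strips of a spine of $X$.
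\end{proof}

For a surface $\Sigma$, we define $\W:\Sk(\Sigma)\to\BBB(\Sigma)$ by removing a small half-disc at each boundary circle. By naturality, the result does not depend on these half-discs and is equivariant under diffeomorphisms.

\begin{cor}\label{cor:localized}
If $\Sigma$ is connected and $V\subseteq\Sigma$ is open, then $\W$ defines an algebra homomorphism $\Sk(V)\to\BBB_\Sigma(V)$.
\end{cor}
\begin{proof}
A graph in $V$ is a product of graphs which lie over compact connected sets $K\subseteq V$. Let $O\supseteq K$ be connected, open and anchored. A graph over $K$ can be isotoped within $O$ into the union of a half-disc and finitely many disjoint strips which end on the physical boundary of this half-disc. It is then a sum of elements of the form \eqref{eqn:spine} in $O$, so its image lies in $\MMM(O)$.
\end{proof}

\begin{lem}\label{lem:loop}
Let $z_\lambda\in\A(S)$ be the projection onto the sector $\lambda$ of a boundary circle $S$. Let $\ell_\mu$ be the loop of color $\mu\in\Lambda$ parallel to $S$. For one of its two orientations, which is fixed relative to the boundary orientation, one has
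\begin{equation}\label{eqn:loop}
\W(\ell_\mu)\,=\,\sum_{\lambda\in\Lambda}\frac{\mathsf{S}_{\mu\lambda}}{\mathsf{S}_{0\lambda}}\,z_\lambda\quad.
\end{equation}
\end{lem}
\begin{proof}
Remove a half-disc at $S$, and let $I$ be the remaining interval. The loop is obtained from a $\mu$-colored line in a collar of the new side, by closing it with $t^*$ for some $t\in\Hom(\mathrm{id},\mu\bar\mu)\subseteq\A(I)$. Here $\mu$ and $\bar\mu$ are localized near the two ends of $I$, and we normalize $t^*t=\dim\mu$. Hence $\W(\ell_\mu)=t^*\psi$, where $\psi\in\A(L)$ and $L$ is the physical boundary of the union of the half-disc and the collar.

The same elements compute the contractible loop in $\bbD$. So $t^*\psi=\dim\mu$ in the vacuum sector, which forces $\psi=t$ there. Now realize the sector $\lambda$ by an endomorphism localized in $I\setminus L$. In this sector, $\W(\ell_\mu)$ becomes $\lambda(t)^*t$. Since $\lambda$ is localized between $\mu$ and $\bar\mu$, this is the partial trace of the double braiding of $\mu$ and $\lambda$. It equals $\mathsf{S}_{\mu\lambda}/\mathsf{S}_{0\lambda}$ or its complex conjugate, according to the orientation.
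\end{proof}
The central elements \eqref{eqn:loop} go back to \cite{FRS92}.

\section{\label{sec:analysis}Analyzing the non-Abelian AQFT}
Let us first recall the RT side. For $\underline\lambda\in\Lambda^n$, let $N_g(\underline\lambda)$ be the multiplicity of $0$ in $\lambda_1\cdots\lambda_n\,h^g$, where $h=\bigoplus_\mu\mu\bar\mu$. A compact connected $2$-manifold $X$ of genus $g$ with $n\geq1$ boundary circles has RT state spaces $\V_X(\underline\lambda)$ of dimension $N_g(\underline\lambda)$. The action of ribbon graphs on them is an isomorphism
\begin{equation}\label{eqn:RT}
\Sk(X)\,\cong\,\bigoplus_{\underline\lambda}\End\,\V_X(\underline\lambda)\quad,
\end{equation}
which is equivariant under the mapping class group. A $\mu$-colored loop parallel to the $i$-th boundary circle acts by $\mathsf{S}_{\mu\lambda_i}/\mathsf{S}_{0\lambda_i}$, where we choose the labels to match the orientation in Lemma \ref{lem:loop}. This is the factorization formula for the state space of the boundary of the handlebody $X\times[0,1]$, see \cite[Chapters IV and V]{Tur94} and also \cite{AS96}.

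A \textit{subsurface} $X\subseteq\Sigma$ is a compact submanifold of codimension $0$ whose frontier is a disjoint union of arcs and of circles in the interior. We write $X^\cc$ for the closure of its complement, and $\BBB_\Sigma(X)$ for the algebra of $X$ with its frontier removed.

\begin{theo}\label{theo:rational}
Let $\A$ be completely rational and let $\Sigma$ be a connected surface.
\begin{itemize}
\item[(a)] Haag duality $\BBB_\Sigma(X)'=\BBB_\Sigma(X^\cc)$ holds for every subsurface $X$.
\item[(b)] If $X$ is a connected subsurface in the interior of $\Sigma$, then $\W:\Sk(X)\to\BBB_\Sigma(X)$ is surjective. It is an isomorphism if $X^\cc$ is anchored.
\item[(c)] As a module over the skein algebra and the boundary algebras,
\begin{equation}
H_\Sigma\,\cong\,\bigoplus_{\underline\lambda}\V_\Sigma(\underline\lambda)\otimes H_{\lambda_1}\otimes\dots\otimes H_{\lambda_n}\quad.
\end{equation}
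The mapping class group relative to the boundary acts on each $\V_\Sigma(\underline\lambda)$ by the projective RT representation.
\end{itemize}
\end{theo}

\paragraph{The boundary sectors:} We begin by computing the multiplicities in (c).
\begin{lem}\label{lem:fusion}
Let $a$ be an arc with both endpoints on one boundary circle $S$ of a surface $\Sigma$. Let $\widetilde\Sigma$ be obtained by cutting along $a$ and attaching two caps, so that $S$ is replaced by two circles $S^\pm$. Suppose that $H_{\widetilde\Sigma}=\bigoplus K_{\alpha\beta}\otimes H_\alpha\otimes H_\beta$ with respect to $S^\pm$. Then $H_\Sigma\cong\bigoplus K_{\alpha\beta}\otimes H_{\alpha\beta}$ with respect to $S$, where $H_{\alpha\beta}$ is the product sector. The other circles act on $K_{\alpha\beta}$ in the same way in both cases.
\end{lem}
\begin{proof}
Choose a decomposition containing $a$. By \eqref{eqn:network}, we have $H_\Sigma=K\otimes H_a$ and $H_{\widetilde\Sigma}=K\otimes K^-\otimes K^+$, where $F_a=\LL(H_a)$ and $E_{a^\pm}=\LL(K^\pm)$. Let $I^\pm\subset S^\pm$ be the intervals into which $a$ divides $S$. On $H_{\widetilde\Sigma}$, the algebra $\A(I^\pm)$ commutes with $E_{a^\mp}$ and with the cap algebra $\A(J_{a^\pm})$. It therefore acts through a homomorphism to $\LL(K)\otimes N_{a^\pm}$. The same homomorphism describes its action on $H_\Sigma$. This is true on the physical intervals of the pieces, and these generate by strong additivity.

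The representation of $S$ is thus obtained from the representation of $S^-\sqcup S^+$ by a procedure which involves only the boundary curves and the two collar factors. This procedure respects direct sums and multiplicity spaces. It also commutes with composition by endomorphisms which are localized in $I^\pm$ away from the collars. Taking $\Sigma=\bbD$ shows that it sends $H_0\otimes H_0$ to $H_0$. Hence it sends $H_\alpha\otimes H_\beta$ to $H_{\alpha\beta}$.
\end{proof}
We refer to the passage from $\widetilde\Sigma$ to $\Sigma$ as \textit{merging} two circles.

\begin{propo}\label{prop:multiplicities}
If $\Sigma$ is connected and has genus $g$, then $H_{\lambda_1}\otimes\dots\otimes H_{\lambda_n}$ occurs in $H_\Sigma$ with multiplicity $N_g(\underline\lambda)$. In particular, the annulus has the Hilbert space $\bigoplus_\lambda H_\lambda\otimes H_{\bar\lambda}$, on which the algebras of its two circles are each other's commutants.
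\end{propo}
\begin{proof}
We first treat the annulus, with Hilbert space $H$. By symmetry, the same set of sectors occurs on both circles. A pair of pants is obtained by merging two annuli, and its three circles are permuted by diffeomorphisms. Lemma \ref{lem:fusion} therefore shows that this set is closed under fusion, so it contains $0$. Let $z\neq0$ be the projection onto the vacuum sector of the first circle. By Lemma \ref{lem:loop}, $z$ is a linear combination of Wilson loops. Moving these loops across the annulus shows that $z$ is also the vacuum projection of the second circle.

Let $R$ be a strip which joins the two circles and covers half of the annulus. Let $\A_0$ be the $*$-algebra generated by the algebras of the two physical intervals of $R$ and of the two complementary intervals. It is weakly dense in the algebra of the two circles. The isometry $\psi_\lambda\in\BBB(R)$ from (K2) intertwines the boundary representation with its composition by $\lambda\otimes\bar\lambda$. Hence $\sum_\lambda\A_0\psi_\lambda$ is the $*$-algebra generated by $\A_0$ and $\BBB(R)$. It is weakly dense in $\LL(H)$, because a rotation maps $R$ to $R^\cc$ and is implemented by a boundary unitary (Proposition \ref{prop:topological}).

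For $\lambda\neq0$, the operator $z\psi_\lambda z$ intertwines disjoint representations and so vanishes. Thus $\A_0z$ is dense in $\LL(zH)$, i.e.\ $zH=H_0\otimes H_0$. The subspaces $\psi_\lambda^*zH$ span $H$, and each is the image of $H_\lambda\otimes H_{\bar\lambda}$ under an intertwiner. So only these sectors occur, each at most once. Since $\psi_\lambda z\neq0$, the sector $H_{\bar\lambda}\otimes H_\lambda$ does occur. This proves the claim for the annulus.

Every connected surface other than the disc is obtained from a disjoint union of annuli by repeated merging. The numbers $N_g$ obey the recursion of Lemma \ref{lem:fusion}. Merging circles of different components multiplies the corresponding elements of the fusion ring, and merging circles of the same component inserts a factor $h$.
\end{proof}

\paragraph{Holes in the vacuum sector:} To handle regions which are not anchored, we drill holes into them. Let $\Delta$ be a finite union of disjoint closed discs in the interior of $\Sigma$. For a subset $Y$, write $Y^\circ:=Y\setminus\mathrm{Int}\,\Delta$. We regard $\Sigma^\circ$ as a surface, so the new circles are physical. In the algebra of each new circle, choose a minimal projection of the vacuum summand $\LL(H_0)$. Let $e$ be the product of these projections.

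\begin{lem}\label{lem:holes}
There is a unitary $eH_{\Sigma^\circ}\cong H_\Sigma$ which intertwines the actions of all polygons disjoint from $\Delta$. It identifies $e\,\BBB(P^\circ)\,e$ with $\BBB(P)$ for every polygon $P$ which contains one of the discs in its interior and avoids the others.
\end{lem}
\begin{proof}
By induction, we may assume that $\Delta$ is a single disc. Call a polygon \textit{admissible} if its sides avoid $\Delta$. If it is disjoint from $\Delta$, then its algebra commutes with $e$ and acts on $eH_{\Sigma^\circ}$.

If $P\supset\Delta$, embed $P$ into $\bbD$. Then $\BBB(P^\circ)$ is the commutant of the caps on the Hilbert space of the annulus $\bbD^\circ$. By Proposition \ref{prop:multiplicities}, $eH_{\bbD^\circ}$ is the vacuum sector of the outer circle. This gives an isomorphism $e\,\BBB(P^\circ)\,e\cong\BBB(P)$, which by covariance does not depend on the embedding. So $\BBB(P)$ acts on $eH_{\Sigma^\circ}$ in this case too.

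These actions satisfy the commutation condition for a representation, because this holds on $H_{\Sigma^\circ}$. They are compatible with inclusions $P\subseteq Q$, as one sees by embedding $Q$ into $\bbD$. Here one uses that a polygon in $\bbD$ which avoids $\Delta$ lies in a half-disc which avoids $\Delta$.

Each decomposition of $\Sigma$ whose arcs avoid $\Delta$ thus gives a regular $\gamma$-representation, and hence a homomorphism $\BBB(\Sigma)\to\LL(eH_{\Sigma^\circ})$ which does not change under refinement. Any two such decompositions are joined by a finite path in $\Dec(\Sigma)$. All arcs of this path avoid some small disc inside $\Delta$. Expanding this disc to $\Delta$ by a diffeomorphism supported near $\Delta$ gives a path which avoids $\Delta$. So there is a single homomorphism, and it is compatible with all admissible polygons. It exhibits $eH_{\Sigma^\circ}$ as a multiple of $H_\Sigma$. The multiplicity is $1$ by Proposition \ref{prop:multiplicities}, because $N_g(\underline\lambda,0)=N_g(\underline\lambda)$.
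\end{proof}

\paragraph{Bulk algebras and duality:} We now have all the ingredients for the main result of this section.
\begin{proof}[Proof of Theorem \ref{theo:rational}]
\textit{Step 1: Duality when $X$ and $X^\cc$ are anchored.} For each frontier circle $c$, take a thin annular neighborhood. Join its two boundary circles to $\partial\Sigma$ by thin bands, one in $X$ and one in $X^\cc$. This gives subdomains $T_c$, which we can choose to be disjoint from each other and from the frontier arcs. Each $T_c$ has one side in $X$ and one side in $X^\cc$, and $T_c^+$ is an annulus. Let $X_1\subseteq X$ and $X_2\subseteq X^\cc$ be the subdomains that remain when the $T_c$ are removed.

By Remark \ref{rem:network}, $\BBB(T_c^+)=F_{T_c}\otimes E_1\otimes E_2$. The algebras of the two circles of $T_c^+$ are of the form $E_i\otimes Z_{c,i}$. By Proposition \ref{prop:multiplicities}, $Z_{c,1}$ and $Z_{c,2}$ are each other's commutants in $F_{T_c}$. Let the index $1$ refer to the side in $X$, with cap interval $J\subset L$. The algebra of the first circle is $\A(L)\vee\A(L')$, so $Z_{c,1}$ is generated by $E_1'\cap\A(L)$ and $\A(L')$. The former lies in the algebra of a collar, and the latter is the algebra of a half-disc in the band. Hence $Z_{c,1}\subseteq\BBB_\Sigma(X)$, and
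\begin{equation}\label{eqn:sandwich}
\BBB_\Sigma(X)\,\supseteq\,F_{X_1}\otimes\bigotimes_aF_a\otimes\bigotimes_cZ_{c,1}\otimes\bigotimes_sN_s\quad.
\end{equation}
Here $a$ runs over the sides of the $T_c$ in $X$, and $s$ over the sides of $X_1$ which are frontier arcs of $X$. There is a similar inclusion for $X^\cc$, and by Remark \ref{rem:network} the two right-hand sides are each other's commutants. The two left-hand sides commute. So equality holds in \eqref{eqn:sandwich}, and (a) follows in this case.

\textit{Step 2: Duality in general.} Drill one hole into each component of $X$ or $X^\cc$ which does not meet $\partial\Sigma$. Step 1 applies to $X^\circ\subseteq\Sigma^\circ$. The projection $e$ is a product of a projection in $\BBB_{\Sigma^\circ}(X^\circ)$ and one in its commutant. Hence the compressions of these two algebras by $e$ are each other's commutants on $H_\Sigma$. It suffices to show that
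\begin{equation}\label{eqn:compress}
e\,\BBB_{\Sigma^\circ}(Y^\circ)\,e\,\subseteq\,\BBB_\Sigma(Y)
\end{equation}
for every component $Y$ of $X$ or $X^\cc$. Indeed, since $\BBB_\Sigma(X)$ and $\BBB_\Sigma(X^\cc)$ commute, we then obtain (a), together with
\begin{equation}\label{eqn:compress2}
\BBB_\Sigma(X)\,=\,e\,\BBB_{\Sigma^\circ}(X^\circ)\,e\quad.
\end{equation}

If $Y$ meets $\partial\Sigma$, its algebra is generated by polygons which avoid the holes, and \eqref{eqn:compress} follows from Lemma \ref{lem:holes}. Otherwise, shrink $Y$ slightly to $Y_0$. By topological invariance, this does not change the left-hand side. Let $O\supseteq Y_0$ be connected, open and anchored. Join $Y_0$ to $\partial\Sigma$ by a thin band in $O$, and call the union $Y_1$. After an isotopy supported near the other holes, which does not change $\BBB_\Sigma(Y_1)\subseteq\MMM(O)$, the band avoids these holes.

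Both $Y_1^\circ$ and its complement are anchored in $\Sigma^\circ$. Choose a half-disc $P\subset Y_1$ which contains the hole of $Y$, and apply Step 1 with all $T_c$ disjoint from $P$. Equality in \eqref{eqn:sandwich} shows that $\BBB_{\Sigma^\circ}(Y_1^\circ)$ is generated by $\BBB(P^\circ)$ and by polygons in $Y_1\cap P^\cc$. The algebras of these polygons commute with $\BBB(P^\circ)$ and with $e$. By Lemma \ref{lem:holes}, the compression of $\BBB_{\Sigma^\circ}(Y_1^\circ)$ therefore lies in $\BBB_\Sigma(Y_1)\subseteq\MMM(O)$. Since $O$ was arbitrary, \eqref{eqn:compress} follows from the definition \eqref{eqn:opens}.

\textit{Step 3: The bulk algebras.} Let $X$ be as in (b), with genus $g$ and $n$ boundary circles, and assume first that $X^\cc$ is anchored. Enlarge $X$ slightly and join each of its boundary circles to $\partial\Sigma$ by a band in $X^\cc$. This gives a subdomain $T$ with $T^+\cong X$. On $\Sk(X)$, the map $\W$ factors through $\BBB(T)\subseteq\LL(H_{T^+})$. By Lemma \ref{lem:loop} and invertibility of $\mathsf{S}$, it sends the central idempotents in \eqref{eqn:RT} to the projections onto the boundary sectors of $T^+$. These are non-zero whenever $N_g(\underline\lambda)\neq0$, by Proposition \ref{prop:multiplicities}. Hence $\W$ is injective.

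Now drill one hole into $X$. The algebra $\BBB_{\Sigma^\circ}(X^\circ)$ is generated by polygons in the domain $T^\circ$, so it can be computed in the surface $(T^\circ)^+$. There, Step 1 and Proposition \ref{prop:net} (c) identify it with the commutant of the $n$ outer circles. By \eqref{eqn:compress2} and Proposition \ref{prop:multiplicities},
\begin{equation}
\dim\BBB_\Sigma(X)\,=\,\sum_{\underline\lambda}N_g(\underline\lambda,0)^2\,=\,\dim\Sk(X)\quad,
\end{equation}
so $\W$ is bijective.

If $X^\cc$ is not anchored, let $\Sigma_1$ be obtained by drilling holes only into the components of $X^\cc$ which do not meet $\partial\Sigma$, and let $e_1$ be the corresponding projection. Applying \eqref{eqn:compress2} to both $\Sigma$ and $\Sigma_1$ gives $\BBB_\Sigma(X)=e_1\BBB_{\Sigma_1}(X)$. The proof of Corollary \ref{cor:localized} expresses each Wilson network in $X$ through polygons which avoid these holes. So $\W$ for $\Sigma$ is the compression of $\W$ for $\Sigma_1$, and it is therefore surjective. This proves (b).

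\textit{Step 4: The Hilbert space.} Apply (a) and (b) to the complement $X$ of a tubular neighborhood of $\partial\Sigma$. This shows that $\W$ is an isomorphism from $\Sk(\Sigma)$ onto the commutant of the boundary algebras. Hence each non-zero multiplicity space in $H_\Sigma$ is a simple $\Sk(\Sigma)$-module, and Lemma \ref{lem:loop} identifies it with $\V_\Sigma(\underline\lambda)$. A diffeomorphism which fixes the boundary acts trivially on the boundary algebras, so it is implemented by unitaries on the multiplicity spaces. Since $\W$ and \eqref{eqn:RT} are both equivariant, these unitaries induce the same automorphism of $\End\,\V_\Sigma(\underline\lambda)$ as the RT operators. They thus agree with them up to scalars.
\end{proof}

\begin{ex}
Let $\A=\A_{SU(2),k}$, whose sectors are labelled by the spins $j=0,\frac12,\dots,\frac k2$, and let $\Sigma$ be an annulus. The algebra of an annular region around the core is $\mathbb{C}^{k+1}$, and it is spanned by Wilson loops. By Lemma \ref{lem:loop}, the spin $\frac12$ loop acts on the summand $H_j\otimes H_j$ of $H_\Sigma$ by
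\begin{equation}
2\cos\frac{(2j+1)\pi}{k+2}\quad.
\end{equation}
The holonomy in the bulk thus measures the sector of the boundary current algebra. This is the non-Abelian form of the relation between the holonomy and the zero mode of the chiral boson found in \cite[Section 6]{BGS23}. The sector is changed by the Wilson lines $\psi_\lambda$ which join the two boundary circles.
\end{ex}

\appendix
\section{\label{app:details}Technical details}
The following result is a variant of the contractibility of arc complexes, for actual arcs instead of isotopy classes. The surgery in its proof is due to Hatcher \cite{Hat91}.
\begin{propo}\label{prop:contractible}
For every domain $X$, the poset $\Dec(X)$ is contractible.
\end{propo}
\begin{proof}
Let $\Fill(X)\supseteq\Dec(X)$ be the poset of finite sets of disjoint arcs all of whose pieces are polygons. We first prove that $\Fill(X)$ is contractible, by induction on the largest first Betti number of a component. Since $\Fill(X)$ is the product of the posets of the components, we may assume that $X$ is connected. If $X$ is a polygon, then the empty set is a least element.

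Otherwise, let $\mathcal{K}$ be the simplicial complex whose vertices are the non-separating arcs and whose simplices are the finite sets of disjoint such arcs. It is non-empty, because every component of $\partial X$ contains physical boundary. We claim that $\mathcal{K}$ is contractible.

Let $f$ be a simplicial map from a finite complex to $\mathcal{K}$. Choose an oriented non-separating arc $b$ which is transverse to all arcs $f(v)$ and shares no endpoint with them. Suppose that $\sum_v|f(v)\cap b|>0$. Let $b_0$ be the initial segment of $b$ up to the first point that lies on one of these arcs, say on $a=f(v)$. A thin neighborhood of $a\cup b_0$ is a polygon with three sides. One side is parallel to $a$. The other two, $a'$ and $a''$, are disjoint from $a$ and meet $b$ transversely in fewer points than $a$ does. They are also disjoint from every $f(w)$ which is disjoint from $a$, since such an arc avoids $a\cup b_0$.

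An arc is non-separating if and only if its class in $H_1(X,\partial X;\mathbb{Z}/2)$ is non-zero. Since $[a]=[a']+[a'']$, one of the two new arcs, say $a'$, is non-separating. Redefining $f(v):=a'$ gives a simplicial map which is contiguous to $f$ and has a smaller intersection number with $b$. After finitely many steps, the image lies in the star of $b$. So $f$ is null-homotopic, which proves the claim.

Every $\gamma\in\Fill(X)$ contains a non-separating arc, since otherwise $X$ would be glued from discs along a tree. Sending $\gamma$ to the set of its non-separating arcs thus defines an order-preserving map to the poset of simplices of $\mathcal{K}$. The preimage of the simplices containing a given simplex $\sigma$ is $\Fill(X_\sigma)$, where $X_\sigma$ is $X$ cut along $\sigma$. This poset is contractible by induction. By Quillen's Theorem A \cite{Qui73}, $\Fill(X)$ is contractible.

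Finally, we apply Theorem A to the inclusion $\Dec(X)\subseteq\Fill(X)$. Fix $\gamma\in\Fill(X)$ and finitely many decompositions $\gamma'\supseteq\gamma$. Let $\delta$ consist of one parallel copy of each arc of $\gamma$, chosen so close to it that $\delta$ is disjoint from all the $\gamma'$. Then $\gamma\cup\delta$ and all $\gamma'\cup\delta$ are decompositions. The inclusions $\gamma'\subseteq\gamma'\cup\delta\supseteq\gamma\cup\delta$ contract our finite subposet within the poset of decompositions containing $\gamma$. The latter is therefore contractible, and hence so is $\Dec(X)$.
\end{proof}

\end{document}
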